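\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Var{\operatorname{Var}}

\begin{document}
\title[Learning curves for singular models]{Zeta functions and the second term of the learning curve for singular models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2001 Watanabe showed that the Bayesian generalization error of a singular statistical model is $\lambda/n-(m-1)/(n\log n)+o(1/(n\log n))$, provided that it has an asymptotic expansion. Here $\lambda$ is the first pole of a zeta function and $m$ is its order. We prove this formula without the proviso, under the usual hypotheses of singular learning theory. The remainder is bounded in terms of the values of a meromorphic function on a resolution space, and the resulting power of $\log n$ is optimal. An expansion in powers of $n$ and $\log n$ need not exist beyond these two terms, even for a correctly specified model. We also show, given nine moments, that the learning curve is eventually decreasing, and we construct a consistent estimator of $m$.
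\end{abstract}
\maketitle

\section{introduction}

This article determines the second term of the Bayesian learning curve of a {\em singular} statistical model. One starts from independent observations $X,X_1,X_2,\dots$ with a common law, a family of densities $p(x|w)$ indexed by a compact set $W\subset\mathbb{R}^d$, and a prior density $\varphi$ on $W$. For an optimal parameter $w_0$, put
\[
f(x,w):=\log\frac{p(x|w_0)}{p(x|w)},\qquad K(w):=\E f(X,w),\qquad K_n(w):=\frac1n\sum_{i=1}^nf(X_i,w).
\]
The normalized mean free energy and the mean generalization error are
\[
F_n:=-\E\log\int_We^{-nK_n}\varphi\,dw,\qquad
G_n:=\E\log\frac{p(X|w_0)}{p(X|X_1,\dots,X_n)},
\]
where $p(x|X_1,\dots,X_n)$ is the posterior mean of $p(x|w)$. They satisfy $G_n=F_{n+1}-F_n$. The sequence $(G_n)$ is the {\em learning curve}.

For regular models the asymptotics of $F_n$ were found by B. Clarke and A. Barron \cite{CB}. For neural networks, reduced rank regression and many models with hidden variables, the zero set of $K$ is singular. S. Watanabe \cite{W1} treated this case through the zeta function
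\[
\zeta(z):=\int_WK(w)^{-z}\varphi(w)\,dw,
\]
which has a meromorphic continuation by resolution of singularities \cite{At}, \cite{H}. If $\lambda$ is its smallest pole and $m$ is the order of that pole, then
\begin{equation}\label{intro1}
F_n=\lambda\log n-(m-1)\log\log n+O(1).
\end{equation}
He deduced that, {\em if $G_n$ has an asymptotic expansion}, then
\begin{equation}\label{intro2}
G_n=\frac\lambda n-\frac{m-1}{n\log n}+o\Big(\frac1{n\log n}\Big).
\end{equation}
Some assumption is needed for this deduction, since the error in (\ref{intro1}) is far larger than the differences to be computed. Watanabe later proved $G_n=\lambda/n+o(1/n)$ with no such assumption, see \cite{W2}, \cite{W3}, \cite{W6}. The two-term formula is often quoted, but to our knowledge it has remained conditional.

\bigskip
Our results are as follows. Section \ref{sec:prelim} fixes the hypotheses, which are the customary ones of analyticity and relatively finite variance. Section \ref{sec:laplace} studies the Laplace integrals behind $F_n$, and Section \ref{sec:curves} expresses the differences of $F_n$ through their derivatives. In Section \ref{sec:exp} we obtain (\ref{intro2}) in the stronger form
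\begin{equation}\label{intro3}
G_n=\frac\lambda n-\frac{m-1}{n\log n}+O\Big(\frac1{n(\log n)^{1+\theta}}\Big)
\qquad\text{for }0<\theta\le1,\ \theta<\frac2{\sigma^2},
\end{equation}
see Theorem \ref{main}. Here $\sigma^2$ is the largest limiting value, along the zero set of $K$, of the meromorphic function $\Var f(X,w)/K(w)$. For a correctly specified model every $\theta<1$ is allowed.

The obstacle is that the expansion in powers of $1/\log n$, valid for each fixed value of the empirical process, cannot be averaged termwise: its coefficients may have infinite mean. We get around this with a bound that is uniform over a large range of values of the process, see Proposition \ref{uniform}. The divergence does show in the third term. Example \ref{example} gives a correctly specified Gaussian model with
\[
G_n=\frac1{2n}-\frac1{n\log n}+(2+o(1))\frac{\log\log n}{n(\log n)^2},
\]
and misspecified ones in which the exponent $2/\sigma^2$ takes any prescribed value in $(0,1)$ and cannot be increased.

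\smallskip
The method has three further consequences. Theorem \ref{differences} gives the asymptotics of all differences of $G_n$. In particular the learning curve is eventually decreasing; see \cite{VL} for the monotonicity problem for learning curves. Theorem \ref{cv} adds a second term to Watanabe's relation \cite{W4} between generalization and cross-validation errors. Theorem \ref{estimator} recovers $m$ from the data, and with it the log marginal likelihood up to a bounded error, using three posterior distributions. The criterion WBIC \cite{W5} captures the term $\lambda\log n$; the term $(m-1)\log\log n$ is listed as an open task by T. Imai in \cite[Section 6]{I2}.

\section{preliminaries}\label{sec:prelim}

\subsection{Models}\label{models}

Let $U\subset\mathbb{R}^d$ be open and let $W=\{w\in U\mid \pi_1\ge0,\dots,\pi_l\ge0\}$ be compact, with the $\pi_i$ analytic on $U$. The prior is $\varphi=\varphi_1\varphi_2$, where $\varphi_1$ is analytic on $U$ and non-negative on $W$, and $\varphi_2$ is smooth and positive. The function $p(x|w)$ is jointly measurable, and $w_0$ lies in the support of the prior. As in \cite{W2}, \cite{W6}, we assume throughout:

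\smallskip
\noindent(H1) the map $w\mapsto f(X,w)$ extends to an analytic map from $U$ to $L^s$, where $s\ge6$;

\noindent(H2) $\E f(X,w)^2\le CK(w)$ on $W$.

\smallskip
We also assume that none of $K,\varphi_1,\pi_1,\dots,\pi_l$ vanishes identically on a component of $U$. The integral $\zeta(z)$ then converges for $\operatorname{Re}z<\lambda$, where $0<\lambda<\infty$, and $\lambda$ is a pole, of order $m$.

The letters $c,C,\delta$ denote positive constants that may change from line to line. They never depend on $n$, or on the variables $t$ and $\xi$ below. The symbol $O_p$ denotes boundedness in probability.

\begin{definition}
We put
\[
\sigma^2:=\lim_{\eta\to0^+}\ \operatorname*{ess\,sup}_{w\in W,\ 0<K(w)\le\eta}\frac{\Var f(X,w)}{K(w)}.
\]
This is finite by (H2). If it is zero, we read $2/\sigma^2$ as $+\infty$.
\end{definition}

\subsection{The standard form on a resolution space}

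The following construction is Watanabe's \cite{W2}. We recall it in the form that we need.

\begin{proposition}\label{standard}
There are a finite disjoint union $\mathcal M$ of cubes $[0,1]^d$, an analytic map $g:\mathcal M\to W$, multi-indices $k,h\in\mathbb{Z}_{\ge0}^d$ on each cube, and smooth functions $b\ge0$, $\kappa>0$ on $\mathcal M$, such that

\noindent(i) $g_*(b\,u^hdu)=\varphi\,dw$ and $g_*(u^hdu)\le C\varphi\,dw$;

\noindent(ii) $K(g(u))=\kappa(u)u^{2k}$;

\noindent(iii) $f(X,g(u))=u^ka(X,u)$ almost surely for each $u$, where $a=a(X,\cdot)$ is a random element of the Sobolev space $\mathcal H:=H^{2d}(\mathcal M)\subset C^d(\mathcal M)$ with $\E\|a\|^s<\infty$.
\end{proposition}

\begin{proof}
Take an embedded resolution of $K\varphi_1\pi_1\cdots\pi_l$ \cite{H}. Locally on it, each factor and the Jacobian are units times monomials. Cover the preimage of $W$ by finitely many small coordinate cubes, and take a partition of unity. Each open orthant of such a cube is mapped either into $W$ or into its complement. Keep the former, identify them with $(0,1)^d$, and substitute $u_j^2$ for $u_j$. This gives (i) and (ii).

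If the cubes are small enough, $f(X,g(u))=\sum_\gamma f_\gamma u^\gamma$ converges absolutely in $L^s$ on a polydisc of radius greater than $1$. By (H2) its $L^2$ norm on $[0,1]^d$ is $O(u^k)$. Hence $f_\gamma=0$ unless $\gamma\ge k$ componentwise. The series $a=\sum f_\gamma u^{\gamma-k}$ then converges absolutely in $L^s(\mathcal H)$.
\end{proof}

We regard functions on $W$ as functions on $\mathcal M$. Put $\lambda_j:=(h_j+1)/2k_j$ when $k_j>0$. By (i) and (ii), the integral of $u^{h-2kz}$ over a cube is $O(\zeta(z))$ for $0<z<\lambda$. Therefore
\begin{equation}\label{data}
\text{on each cube, all }\lambda_j\ge\lambda,\text{ with equality for at most }m\text{ indices.}
\end{equation}

\begin{remark}\label{sigma}
The quotient $\Var f/K$ becomes the continuous function $\Var a/\kappa$ on $\mathcal M$, and $\sigma^2$ is its maximum on $\{u^k=0\}$. If $X$ has density $p(\cdot|w_0)$, then $\E e^{-f}\le1$, so $K\ge\E(f+e^{-f}-1)$. Dividing by $u^{2k}$ and using Fatou's lemma gives $\kappa\ge\frac12\E a^2$ on $\{u^k=0\}$. Thus $\sigma^2\le2$ for correctly specified models.
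\end{remark}

\subsection{The empirical process}

We have $\E a=\kappa u^k$. Write $a_i:=a(X_i,\cdot)$ and
\begin{equation}\label{process}
\xi_n:=\frac1{\sqrt n}\sum_{i=1}^n(\kappa u^k-a_i),\qquad\text{so that}\qquad
nK_n=n\kappa u^{2k}-\sqrt n\,u^k\xi_n .
\end{equation}
By the Marcinkiewicz--Zygmund inequality and the central limit theorem in Hilbert space, $\sup_n\E\|\xi_n\|^s<\infty$, and $\xi_n$ converges in law to a centred Gaussian element $\xi_\infty$ of $\mathcal H$.

\begin{lemma}\label{tail}
Let $Y,Y_1,Y_2,\dots$ be independent, identically distributed and centred in a separable Hilbert space, with $\E\|Y\|^6<\infty$. Let $v>\E\|Y\|^2$. Then, for $0\le r\le\log n$,
\[
\P\big(\|Y_1+\dots+Y_n\|>r\sqrt n\big)\le Ce^{-r^2/2v}+Cn^{-1/2}.
\]
\end{lemma}

\begin{proof}
We use Bernstein's inequality in Hilbert space, see \cite[Theorem 3.4]{P}. It says that a sum of independent centred vectors of norm at most $B$ and total second moment at most $V$ has norm greater than $y$ with probability at most $2\exp(-y^2/(2V+2By))$.

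Replace $Y_i$ by $0$ when $\|Y_i\|>n^{1/4}$. This changes the sum with probability $O(n^{-1/2})$, and the new variables have mean $O(n^{-5/4})$. Centre them and apply the inequality with $B=2n^{1/4}$ and $V=n\E\|Y\|^2$.
\end{proof}

\section{Poles of zeta functions and Laplace integrals}\label{sec:laplace}

\subsection{The set-up}

For $t\ge e$ and $\xi\in\mathcal H$ we write
\[
\ell:=\log t,\qquad[\xi]:=1+\|\xi\|,\qquad\tau:=tu^{2k},\qquad H:=\kappa\tau-\sqrt\tau\,\xi .
\]
Let $d\nu:=e^{-H}b\,u^hdu$, let $Z(t,\xi)$ be its total mass, and let $\langle\cdot\rangle_{t,\xi}$ denote the mean under $\nu/Z$. By (\ref{process}), the posterior mean is $\langle\cdot\rangle_n:=\langle\cdot\rangle_{n,\xi_n}$. Our main object is
\[
D(t,\xi):=-t\,\partial_t\log Z(t,\xi)=\langle H'\rangle_{t,\xi},\qquad H':=\kappa\tau-\tfrac12\sqrt\tau\,\xi .
\]
Note that
\begin{equation}\label{DK}
D(n,\xi_n)=\frac n2\,\langle K+K_n\rangle_n .
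\end{equation}

\subsection{Expansions through the Mellin transform}

The next lemma is the classical Mellin transform argument \cite{AVG}, \cite{W2}, with the dependence on the amplitude made explicit.

\begin{lemma}\label{mellin}
Fix $c>0$ and $q\in\mathbb{Z}_{\ge0}$. Let $\Phi$ be a function on $(0,\infty)\times\mathcal M$ with continuous derivatives satisfying $|(\tau\partial_\tau)^i\partial_u^\gamma\Phi(\tau,u)|\le Ae^{-c\tau}$ for $i\le q+2$ and $\gamma\in\{0,1\}^d$. Then
\[
t^\lambda\int_{\mathcal M}\Phi(tu^{2k},u)\,u^hdu=P(\ell)+R(\ell),
\]
where $P$ is a polynomial of degree less than $m$ with coefficients $O(A)$, and $R^{(i)}(\ell)=O(At^{-\delta})$ for $i\le q$. The number $\delta>0$ depends only on the $k$ and $h$.
\end{lemma}

\begin{proof}
For $0<\operatorname{Re}z<\lambda$, the Mellin transform in $t$ of the integral is
\[
\int_{\mathcal M}\widetilde\Phi(z,u)\,u^{h-2kz}du,\qquad\widetilde\Phi(z,u):=\int_0^\infty\tau^{z-1}\Phi(\tau,u)\,d\tau .
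\]
The functions $\partial_u^\gamma\widetilde\Phi$ are holomorphic for $\operatorname{Re}z>0$. Integration by parts in $\tau$ shows that they are $O(A|z|^{-q-2})$ on closed vertical strips in that half-plane. In each variable $u_j$ use
\[
\int_0^1\phi(u)u^{\alpha-1}du=\frac1\alpha\Big(\phi(1)-\int_0^1\phi'(u)u^\alpha du\Big),\qquad\alpha=h_j+1-2k_jz .
\]
By (\ref{data}), this continues the transform to $\operatorname{Re}z\le\lambda+\delta$, with the same decay, and with at most one pole, at $\lambda$, of order at most $m$. Apply Mellin inversion and move the line of integration to $\operatorname{Re}z=\lambda+\delta$. The residue gives $P$. The remaining integral gives $R$, and may be differentiated $q$ times under the integral sign.
\end{proof}

The Mellin transform of $Z(t,0)=\int e^{-tK}\varphi\,dw$ is $\Gamma(z)\zeta(z)$, whose pole at $\lambda$ has order exactly $m$. Hence $Z(t,0)\asymp t^{-\lambda}\ell^{m-1}$.

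\begin{lemma}\label{moments}
For $t\ge e$ and $\xi\in\mathcal H$ the following hold.

\noindent(1) $Z(t,\xi)\ge c\,[\xi]^{-2\lambda}t^{-\lambda}\ell^{m-1}$.

\noindent(2) $\langle\tau^{p/2}\rangle_{t,\xi}\le C_p[\xi]^p$ for every $p>0$.

\noindent(3) If $|\psi_i|\le A_i\tau^{p_i/2}$, the joint cumulant of $\psi_1,\dots,\psi_j$ under $\langle\cdot\rangle_{t,\xi}$ is $O\big(\prod_iA_i[\xi]^{p_i}\big)$.
\end{lemma}

\begin{proof}
We have $H\le1+C[\xi]^2\kappa\tau$ with $C\ge1$. So $Z(t,\xi)\ge e^{-1}Z(C[\xi]^2t,0)$, which gives (1). Also $\kappa\tau/2-H\le C[\xi]^2-\kappa\tau/4$, so
\[
\langle e^{\kappa\tau/2}\rangle_{t,\xi}\le e^{C[\xi]^2}Z(t/4,0)/Z(t,\xi)\le e^{C'[\xi]^2}.
\]
Thus $\kappa\tau/2$ exceeds $C'[\xi]^2+y$ with probability at most $e^{-y}$. This gives (2), and (3) follows by H\"older's inequality.
\end{proof}

Up to sign, the derivatives of $\log Z$ under linear perturbations of $H$ are joint cumulants, so (3) bounds all of them.

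Lemma \ref{mellin} applies to $\Phi=b\,e^{-\kappa\tau+\sqrt\tau\xi}$ with $A=e^{C[\xi]^2}$. For each fixed $q$ we get
\begin{equation}\label{expZ}
t^\lambda Z(t,\xi)=P_\xi(\ell)+R_\xi(\ell),\qquad R_\xi^{(i)}(\ell)=O\big(e^{C[\xi]^2}t^{-\delta}\big)\quad(i\le q).
\end{equation}
By Lemma \ref{moments}(1), the coefficient $c(\xi)$ of $\ell^{m-1}$ in $P_\xi$ satisfies
\begin{equation}\label{leading}
c(\xi)\ge c\,[\xi]^{-2\lambda}.
\end{equation}

\subsection{Uniform bounds for the logarithmic derivative}

The other coefficients of $P_\xi$ may be exponentially large in $[\xi]^2$. They can therefore outweigh the leading term as soon as $[\xi]^2$ is of order $\log\ell$. The following bound holds much further.

\begin{proposition}\label{uniform}
There is $\delta_0>0$ such that $|D(t,\xi)-\lambda|\le C/\ell$ whenever $[\xi]^2\le\delta_0\ell$.
\end{proposition}

\begin{proof}
Watanabe \cite{W3} obtains the limit $\lambda$ by integrating by parts along vector fields $u_j\partial_j$. We use each such field only where $u_j$ is smaller than a fixed negative power of $t$.

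Call a quantity {\em negligible} if it is $O(e^{C[\xi]^2}t^{-\lambda-\delta})$. We have $[\xi](1+\tau)e^{-H}\le e^{C[\xi]^2}e^{-c\tau}$. Moreover $e^{-c\tau}=O(\tau^{-z})$, so on each cube
\begin{equation}\label{crude}
\int u_j^{-\epsilon}e^{-c\tau}u^hdu=O(t^{-z})\qquad\text{for }0<z<\lambda,\quad0\le\epsilon\le2k_j(\lambda_j-\lambda).
\end{equation}

Fix a cube, let $J=\{j\mid k_j>0\}$, and take $\rho>0$ with $8\rho\sum_jk_j\le1$. Let $\chi:\mathbb{R}\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\rho]$ and to $1$ on $[2\rho,\infty)$. For $j\in J$ put
\[
\chi_j:=\chi\Big(\frac{-\log u_j}{\ell}\Big),\qquad
\omega_j:=\chi_j\prod_{i\in J,\ i<j}(1-\chi_i),\qquad
\omega_0:=\prod_{i\in J}(1-\chi_i).
\]
These $\omega$'s sum to $1$. On the support of $\omega_0$ we have $\tau\ge\sqrt t$, so $\int\omega_0(H'-\lambda)\,d\nu$ is negligible.

For $j\in J$, we have $u_j\le t^{-\rho}$ on the support of $\omega_j$, and $|u_j\partial_j\omega_j|\le C/\ell$. Also
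\[
u_j\partial_jH=2k_jH'+u_j(\tau\,\partial_j\kappa-\sqrt\tau\,\partial_j\xi).
\]
The function $u_j\omega_jb\,e^{-H}u^h$ vanishes at $u_j=0$ and at $u_j=1$. Integrating its $u_j$-derivative gives
\begin{multline*}
2k_j\int\omega_j(H'-\lambda_j)\,d\nu=\int u_j\partial_j\omega_j\,d\nu\\
+\int\omega_ju_j\big(\partial_jb-b\tau\,\partial_j\kappa+b\sqrt\tau\,\partial_j\xi\big)e^{-H}u^hdu .
\end{multline*}
The first term on the right is $O(Z/\ell)$. The second is negligible, by $u_j\le t^{-\rho}$ and (\ref{crude}) with $\epsilon=0$ and $z$ close to $\lambda$. If $\lambda_j>\lambda$, then $\int\omega_j\,d\nu$ is negligible too: use $\omega_j\le t^{-\rho\epsilon}u_j^{-\epsilon}$ and (\ref{crude}) with $\epsilon=2k_j(\lambda_j-\lambda)$. So we may replace $\lambda_j$ by $\lambda$ on the left.

Summing over $j$ and over the cubes, $(D-\lambda)Z$ is $O(Z/\ell)$ plus a negligible quantity. By Lemma \ref{moments}(1),
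\[
|D-\lambda|\le C/\ell+e^{C[\xi]^2}t^{-\delta},
\]
and it suffices to take $\delta_0$ small.
\end{proof}

For $\eta>0$, let $M_\eta(\xi)$ be the maximum of $|\xi|/\sqrt\kappa$ on $\{u\in\mathcal M\mid K\le\eta\}$.

\begin{proposition}\label{twoterms}
There are $\delta_0,N>0$ with the following property. Fix $\epsilon,\eta>0$ and put $\Theta(\xi):=[\xi]^N\exp\big((1+\epsilon)M_\eta(\xi)^2/4\big)$. Then, for $[\xi]^2\le\delta_0\ell$,
\[
\Big|D(t,\xi)-\lambda+\frac{m-1}\ell\Big|\le\frac C\ell\min\Big(1,\frac{\Theta(\xi)}\ell\Big).
\]
\end{proposition}

\begin{proof}
Multiply $b$ by a smooth function that equals $1$ for $K\le\eta/2$ and $0$ for $K\ge\eta$. For fixed $\xi$ this changes $Z$ by $O(e^{-ct})$, so it does not change $P_\xi$. Where $K\le\eta$,
\[
-\kappa\tau+\sqrt\tau\,\xi\le\frac{1+\epsilon}4M_\eta(\xi)^2-\frac\epsilon{1+\epsilon}\kappa\tau ,
\]
and each derivative of the amplitude costs a factor $O([\xi](1+\tau))$. By Lemma \ref{mellin} and (\ref{leading}), all coefficients of $P_\xi/c(\xi)$ are thus $O(\Theta)$, for a suitable $N\ge2\lambda$. For small $\delta_0$, (\ref{expZ}) gives $R_\xi,R_\xi'=O(t^{-\delta/2})$. Hence
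\[
t^\lambda Z(t,\xi)=c(\xi)\,\ell^{m-1}\big(1+E(\ell)\big),\qquad E=O(\Theta/\ell),\quad E'=O(\Theta/\ell^2).
\]
If $\Theta/\ell$ is below a small constant, take the logarithmic derivative. Otherwise use Proposition \ref{uniform}.
\end{proof}

\section{Learning curves}\label{sec:curves}

We now relate differences in $n$ to derivatives in $t$. We write $\Delta F_n=F_{n+1}-F_n$.

\subsection{The first difference}

\begin{proposition}\label{trapezoid}
We have $G_{n-1}=n^{-1}\E D(n,\xi_n)+O(n^{-3/2})$.
\end{proposition}

\begin{proof}
Write $f=f(X_n,\cdot)$. For $0\le y\le1$, let $\langle\cdot\rangle^y$ be the mean under the probability measure proportional to $\exp(-(n-1)K_{n-1}-yf)\,\varphi\,dw$. It equals $\langle\cdot\rangle_{n,\xi^y}$, where
\[
\xi^y=\xi_n+(1-y)a_n/\sqrt n,\qquad[\xi^y]\le C\big([\xi_{n-1}]+\|a_n\|\big).
\]
With $\phi(y):=\langle f\rangle^y$ we have $G_{n-1}=\E\int_0^1\phi(y)\,dy$.

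Now $|f|\le C\|a_n\|\sqrt{\tau/n}$ and $K\le C\tau/n$. The derivative $\phi''$ is the third cumulant of $f$, and $\partial_y\langle K\rangle^y$ is minus the covariance of $K$ and $f$. By Lemma \ref{moments}(3), both are bounded by
\[
Cn^{-3/2}(1+\|a_n\|)^3\big([\xi_{n-1}]+\|a_n\|\big)^3 ,
\]
which has mean $O(n^{-3/2})$ because $s\ge6$. The trapezoidal rule gives
\[
G_{n-1}=\tfrac12\E\big(\phi(0)+\phi(1)\big)+O(n^{-3/2}).
\]
By independence, $\E\phi(0)=\E\langle K\rangle^0=\E\langle K\rangle_n+O(n^{-3/2})$. By symmetry of the sample, $\E\phi(1)=\E\langle K_n\rangle_n$. We conclude with (\ref{DK}).
\end{proof}

\subsection{Higher differences}

Put $F^*(t):=-\E\log Z(t,\xi_\infty)$. We compare $F_n$ with $F^*(n)$ by matching two moments, as in Lindeberg's method.

\begin{proposition}\label{gaussian}
If $q\ge1$ and $s\ge3q+3$, then $\Delta^qF_n=\Delta^qF^*(n)+o(n^{-q})$.
\end{proposition}

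\begin{proof}
Fix $t=n$ and $\xi$. For a continuous function $\psi$ on $\mathcal M$, put $\Psi_\xi(\psi):=-\log\int e^{-\psi}d\nu$. Let $T$ be the operator $T\Psi(\psi):=\E\Psi(\psi+f)$, where $f=u^ka$ and each application uses a new independent copy of $a$. Then
\[
\Delta^qF_n=\E\big[(T-1)^q\Psi_{\xi_n}(0)\big].
\]
Taylor's formula gives $T-1=\mathcal L+\mathcal R$, where
\[
\mathcal L\Psi=\partial_K\Psi+\tfrac12\E\,\partial_f^2\Psi,\qquad
\mathcal R\Psi(\psi)=\tfrac12\E\int_0^1(1-y)^2\,\partial_f^3\Psi(\psi+yf)\,dy ,
\]
and $\partial_K,\partial_f$ are directional derivatives.

Adding $\sum y_iu^ka^{(i)}$ to $H$ amounts to replacing $\xi$ by $\xi-n^{-1/2}\sum y_ia^{(i)}$. By Lemma \ref{moments}(3), each term of $(\mathcal L+\mathcal R)^q\Psi_\xi(0)$ that contains a factor $\mathcal R$ is therefore bounded by
\[
Cn^{-q-1/2}\,\E\Big[\prod_{i=1}^q\big(1+\|a^{(i)}\|\big)^3\Big([\xi]+\sum_{i=1}^q\|a^{(i)}\|\Big)^{3q}\Big]\le Cn^{-q-1/2}[\xi]^{3q},
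\]
where the $a^{(i)}$ are independent copies of $a$. With $B_n(\xi):=n^q\mathcal L^q\Psi_\xi(0)$, we obtain
\begin{equation}\label{Bn}
n^q\Delta^qF_n=\E B_n(\xi_n)+O(n^{-1/2}).
\end{equation}

The function $B_n$ depends on the law of $a$ only through its mean and covariance. Repeat the computation with a Gaussian element of $\mathcal H$ having that mean and covariance. Then $\xi_n$ has the law of $\xi_\infty$ for every $n$, and (\ref{Bn}) becomes
\[
n^q\Delta^qF^*(n)=\E B_n(\xi_\infty)+O(n^{-1/2}).
\]
By Lemma \ref{moments}(3), $B_n(\xi)=O([\xi]^{2q})$ and its derivative in $\xi$ is $O([\xi]^{2q+1})$, uniformly in $n$. Realize the convergence $\xi_n\to\xi_\infty$ almost surely, by Skorokhod's theorem. Then $B_n(\xi_n)-B_n(\xi_\infty)$ tends to $0$ almost surely, and it is uniformly integrable since $s>2q$. So its mean tends to $0$.
\end{proof}

\section{Expansions for learning curves}\label{sec:exp}

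\subsection{Expansion for $G_n$}

\begin{theorem}\label{main}
Take a model as in Subsection \ref{models}, and let $0<\theta\le1$ with $\theta<2/\sigma^2$. Then
\[
G_n=\frac\lambda n-\frac{m-1}{n\log n}+O\Big(\frac1{n(\log n)^{1+\theta}}\Big).
\]
In particular (\ref{intro2}) always holds. For a correctly specified model, every $\theta\in(0,1)$ is allowed.
\end{theorem}

\begin{proof}
Take $t=n$, and let $\Omega_n$ be the event $[\xi_n]^2\le\delta_0\ell$, with $\delta_0$ small. By Lemma \ref{tail}, its complement has probability $O(n^{-\delta})$. Since $D=O([\xi]^2)$, the Cauchy--Schwarz inequality shows that the complement contributes $O(n^{-\delta/2})$ to $\E D(n,\xi_n)$. As $\min(1,x)\le x^\theta$, Proposition \ref{twoterms} gives
\[
\Big|\E D(n,\xi_n)-\lambda+\frac{m-1}\ell\Big|\le\frac C{\ell^{1+\theta}}\,\E\big[\Theta(\xi_n)^\theta;\Omega_n\big]+O(n^{-\delta/2}).
\]
By Proposition \ref{trapezoid}, it remains to choose $\epsilon,\eta$ so that the last expectation is bounded.

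Choose $v>v_1>\sigma^2$, $\epsilon>0$ and $p>1$ such that
\[
\alpha:=p\theta(1+\epsilon)/4<\min\big(1,1/(2v)\big).
\]
By Remark \ref{sigma}, there is $\eta>0$ with $\Var a/\kappa<v_1$ on $\{K\le\eta\}$. If $\mathcal N$ is a finite $\rho$-net of this compact set, then
\[
M_\eta(\xi)\le\max_{\mathcal N}|\xi|/\sqrt\kappa+C\rho\|\xi\| .
\]
So $M_\eta(\xi)>r$ implies that the first term exceeds $r\sqrt{v_1/v}$ or the second exceeds $r(1-\sqrt{v_1/v})$. Apply Lemma \ref{tail} at each point of $\mathcal N$, and in $\mathcal H$. For a small fixed $\rho$ and large $n$ we get
\[
\P\big(M_\eta(\xi_n)>r\big)\le Ce^{-r^2/2v}+Cn^{-1/2}\qquad(0\le r\le\sqrt\ell\,).
\]
If $\delta_0$ is small, then $M_\eta(\xi_n)^2\le\ell/2$ on $\Omega_n$. Integrating the tail bound,
\[
\E\big[e^{\alpha M_\eta(\xi_n)^2};\Omega_n\big]\le C+Cn^{-1/2}e^{\alpha\ell/2}\le C .
\]
Lemma \ref{tail} also shows that every moment of $[\xi_n]$, restricted to $\Omega_n$, is bounded. H\"older's inequality with exponent $p$ now bounds $\E[\Theta^\theta;\Omega_n]$. The last assertion follows from Remark \ref{sigma}.
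\end{proof}

\subsection{Expansion for the differences of $G_n$}

\begin{theorem}\label{differences}
Let $j\ge0$, and assume (H1) with $s\ge3j+6$. Then
\[
\Delta^jG_n=\frac{(-1)^j\,j!\,\lambda+o(1)}{n^{j+1}} .
\]
In particular $G_n$ is eventually strictly decreasing if $s\ge9$, and eventually strictly convex if $s\ge12$.
\end{theorem}

\begin{proof}
Put $q=j+1$. For fixed $\xi$, (\ref{expZ}) and (\ref{leading}) show that the derivatives of $\log(t^\lambda Z)$ with respect to $\ell$, of orders $1$ to $q$, tend to $0$. Hence
\[
-t^q\partial_t^q\log Z(t,\xi)\longrightarrow(-1)^j\,j!\,\lambda\qquad\text{as }t\to\infty .
\]
The left side is a linear combination of joint cumulants, of order at most $q$, of $\kappa\tau$ and $\sqrt\tau\,\xi$. So it is $O([\xi]^{2q})$. By dominated convergence, $t^q\partial_t^qF^*(t)$ has the same limit. Finally, $\Delta^qF^*(n)$ is an average of $\partial_t^qF^*$ over $[n,n+q]$, and Proposition \ref{gaussian} applies.
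\end{proof}

\subsection{Examples}

\begin{example}\label{example}
Let $W$ be the union of the squares $[0,1]^2$ and $[2,3]\times[0,1]$, with the uniform prior. Put $\mu(w)=w_1w_2$ on the first square and $\mu(w)=-w_2$ on the second. Let $p(\cdot|w)$ be the normal density with mean $\mu(w)$ and variance $1$. Let $X$ be normal with mean $0$ and variance $1/\vartheta$, where $0<\vartheta\le1$.

Then $f=\mu^2/2-X\mu$ and $K=\mu^2/2$. The hypotheses hold for all $s$, with $\lambda=\frac12$, $m=2$ and $2/\sigma^2=\vartheta$. The model is correctly specified when $\vartheta=1$. We claim that
\begin{equation}\label{third}
G_n-\frac1{2n}+\frac1{n\log n}\quad
\begin{cases}
\ \sim\ \dfrac{2\log\log n}{n(\log n)^2}&\text{if }\vartheta=1,\\[3mm]
\ \asymp\ \dfrac{(\log\log n)^{(\vartheta-1)/2}}{n(\log n)^{1+\vartheta}}&\text{if }\vartheta<1.
\end{cases}
\end{equation}

Under the prior, $\mu$ has density $\frac12\log(1/\mu)$ on $(0,1)$ and $\frac12$ on $(-1,0)$. Let $y=n^{-1/2}\sum X_i$, which has the law of $X$. Then $H=t\mu^2/2-\sqrt t\,\mu y$. Put
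\[
I(y):=\int_0^\infty e^{-x^2/2+xy}dx,\qquad J(y):=\int_0^\infty e^{-x^2/2+xy}\log x\,dx,
\]
and $S(y):=2(I(-y)-J(y))/I(y)$. Substituting $x=\sqrt t\,|\mu|$ gives
\[
4\sqrt t\,Z=I(y)\big(\ell+S(y)\big)+O(e^{-t/4})\qquad(|y|\le\ell),
\]
and the error has a derivative of the same size. We have $I(y)\ge c/(1+|y|)$ and $J(y)/I(y)=O(\log(2+|y|))$. So $\ell+S\ge\ell/2$ for $|y|\le\ell$ and large $t$, and
\[
D=\frac12-\frac1{\ell+S}+O(t^{-1})=\frac12-\frac1\ell+\frac1\ell\cdot\frac S{\ell+S}+O(t^{-1}).
\]
The event $|y|>\ell$ contributes $O(n^{-1})$ to $\E D$. By Proposition \ref{trapezoid}, we need only estimate the mean of $S/(\ell+S)$ over $|y|\le\ell$.

For any fixed $r_1$, the range $y\ge-r_1$ contributes $O(1/\ell)$. As $r\to\infty$ we have $I(-r)\sim1/r$ and $I(r)\sim\sqrt{2\pi}\,e^{r^2/2}$, so
\[
S(-r)\sim S_0(r):=2\sqrt{2\pi}\,r\,e^{r^2/2}.
\]
Up to $O(1/\ell)$ and a factor $1+o(1)$, the mean is therefore
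\[
\sqrt{\frac\vartheta{2\pi}}\int_0^\infty\frac{S_0(r)}{\ell+S_0(r)}\,e^{-\vartheta r^2/2}dr .
\]
Define $r_0$ by $S_0(r_0)=\ell$, so that $r_0^2\sim2\log\ell$. For $\vartheta=1$ the expression equals $\int_0^\infty2r\,(\ell+S_0)^{-1}dr\sim r_0^2/\ell$. For $\vartheta<1$ it is comparable to
\[
\frac1\ell\int_0^{r_0}r\,e^{(1-\vartheta)r^2/2}dr+\int_{r_0}^\infty e^{-\vartheta r^2/2}dr
\asymp\frac{e^{-\vartheta r_0^2/2}}{r_0}\asymp\frac{r_0^{\vartheta-1}}{\ell^{\vartheta}} .
\]
This proves (\ref{third}).

Thus Theorem \ref{main} fails for $\theta>2/\sigma^2$, and it fails for $\theta=1$ in the correctly specified case. None of these learning curves has a third term of the form $c\,n^{-a}(\log n)^{-b}$ with $a,b\in\mathbb{R}$.
\end{example}

\subsection{Estimates for a single sample}

In probability there is no loss in the exponent. Consider the generalization error and the leave-one-out cross-validation error of the sample, both measured relative to $w_0$:
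\[
g_n:=-\E_X\log\langle e^{-f(X,\cdot)}\rangle_n,\qquad
c_n:=\frac1n\sum_{i=1}^n\log\langle e^{f(X_i,\cdot)}\rangle_n .
\]
Here $\E_X$ is the mean over $X$ alone, so that $G_n=\E g_n$. Watanabe \cite{W4} proved that $g_n+c_n=2\lambda/n+o_p(1/n)$. The next term is deterministic as well.

\begin{theorem}\label{cv}
We have
\[
g_n+c_n=\frac{2\lambda}n-\frac{2(m-1)}{n\log n}+O_p\Big(\frac1{n(\log n)^2}\Big).
\]
\end{theorem}

\begin{proof}
We use the cumulant expansion, as in \cite{W4}. Let $v_n(x)$ be the posterior variance of $f=f(x,\cdot)$, and write $a=a(x,\cdot)$. By Lemma \ref{moments}(3),
\[
\log\langle e^{\pm f}\rangle_n=\pm\langle f\rangle_n+\tfrac12v_n(x)+O\big(n^{-3/2}\|a\|^3([\xi_n]+\|a\|)^3\big).
\]
Hence
\[
g_n+c_n=\langle K+K_n\rangle_n+\frac12\Big(\frac1n\sum_iv_n(X_i)-\E_Xv_n(X)\Big)+O_p(n^{-3/2}).
\]
The difference in parentheses is bounded in absolute value by $Cn^{-1}\langle\tau\rangle_n$ times the norm of $n^{-1}\sum a_i\otimes a_i-\E(a\otimes a)$ in $\mathcal H\otimes\mathcal H$. It is thus $O_p(n^{-3/2})$. Now use (\ref{DK}) and Proposition \ref{twoterms}, noting that $\Theta(\xi_n)=O_p(1)$.
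\end{proof}

Finally we estimate $\lambda$ and $m$ from the data. Put $L_n(w):=-n^{-1}\sum_i\log p(X_i|w)$. Let $V_n(t)$ be the variance of $tL_n$ under the probability measure proportional to $e^{-tL_n}\varphi\,dw$. Imai \cite{I1} proposed this variance, with $t$ of order $n/\log n$, as an estimator of $\lambda$. We use two much smaller values of $t$:
\[
\widehat\lambda_n:=2V_n(n^{2/3})-V_n(n^{1/3}),\qquad
\widehat m_n:=1+\tfrac23\big(V_n(n^{2/3})-V_n(n^{1/3})\big)\log n .
\]
Neither statistic involves $w_0$ or the law of $X$.

\begin{theorem}\label{estimator}
We have $\widehat\lambda_n=\lambda+O_p((\log n)^{-2})$ and $\widehat m_n=m+O_p((\log n)^{-1})$. Moreover,
\[
-\log\int_We^{-nL_n}\varphi\,dw=\langle nL_n\rangle_n+\widehat\lambda_n\log n-(\widehat m_n-1)\log\log n+O_p(1).
\]
\end{theorem}

\begin{proof}
The functions $L_n$ and $K_n$ differ by a constant. By (\ref{process}), $V_n(t)$ is therefore the variance of $H$ under $\langle\cdot\rangle_{t,\xi}$ with $\xi=\sqrt{t/n}\,\xi_n$. By Lemma \ref{moments}(3), this variance is Lipschitz in $\xi$ on bounded sets, uniformly in $t$. At $\xi=0$ it equals $t^2\partial_t^2\log Z(t,0)=(\partial_\ell^2-\partial_\ell)\log Z(t,0)$. So (\ref{expZ}) gives, for both values of $t$,
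\[
V_n(t)=\lambda-\frac{m-1}{\log t}+O\big((\log t)^{-2}\big)+O_p\big(\sqrt{t/n}\big).
\]
The first two assertions follow. For the last one, $\langle nK_n\rangle_n=O_p(1)$ by Lemma \ref{moments}(2), and
\[
-\log Z(n,\xi_n)=\lambda\log n-(m-1)\log\log n+O_p(1)
\]
by (\ref{expZ}) and Lemma \ref{moments}(1).
\end{proof}

\begin{remark}
The integer nearest to $\widehat m_n$ equals $m$ with probability tending to $1$. The rate in Theorem \ref{estimator} is only logarithmic, and we make no claim about the accuracy of $\widehat m_n$ at moderate sample sizes.
\end{remark}

\end{document}
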